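\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[A short proof of a rigidity theorem for self-shrinkers]
{A short proof of a rigidity theorem for self-shrinkers
with scalar curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Li and Wei proved that a complete self-shrinker in $\mathbb R^{n+1}$ is a
hyperplane, a round sphere or a round cylinder if the squared norm $S$ of its second
fundamental form is constant and its scalar curvature is at least $-\frac75$.
We give a short proof of this theorem. Let $f_k$ be the sum of the $k$th powers of the
principal curvatures. We show that, if $1<S\leq\frac75$, then the drift Laplacian of the
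bounded function $Sf_4-f_3^2$ has a positive lower bound, which the maximum principle forbids.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Type I singularities of the mean curvature flow are modeled on hypersurfaces which
contract homothetically. Such a hypersurface $X:M\to\mathbb R^{n+1}$ is called
{\it a self-shrinker}. It is characterized by the equation
\begin{equation*}
H+\langle X,N\rangle=0
\end{equation*}
between its mean curvature $H$ and its unit normal $N$. Our self-shrinkers are connected,
$n$-dimensional and immersed, and nothing is assumed about their volume growth.
We write $S$ for the squared norm of the second fundamental form and $R$ for the
scalar curvature.

Chern's problem on minimal hypersurfaces of the unit sphere with constant $S$
(see \cite{pt,yc,sy}) has the following analogue.

\vskip2mm
\noindent
{\bf Conjecture}. If $X:M\to\mathbb R^{n+1}$ is a complete self-shrinker and $S$ is
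constant, then $X(M)$ is congruent to $S^k(\sqrt k)\times\mathbb R^{n-k}$ for some
$0\leq k\leq n$, where $k=0$ stands for a hyperplane.
\vskip2mm

\noindent
The case $n=2$ is due to Cheng and Ogata \cite{co}, and the case $n=3$ is treated in
preprints of Fu and Yang \cite{fy} and of Guan and Zhao \cite{gz}.
In all dimensions, Cheng and Wei \cite{cw} proved the conjecture for $S\leq\frac{10}7$
under polynomial volume growth. According to the introduction of \cite{lz}, P. Cheng
and T. Li removed the growth hypothesis from that result; we have not seen their paper.
Our purpose is to give a short proof of the following theorem of Cheng, Li and Wei
\cite[Theorem 1.2]{clw1}.

\begin{theorem}\label{main}
Let $X:M\to\mathbb R^{n+1}$ be an $n$-dimensional complete self-shrinker such that $S$ is
constant and $R\geq-\dfrac75$. Then, up to an orthogonal transformation, $X(M)$ is one of
\begin{enumerate}
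\item $S^n(\sqrt n)$,
\item $\mathbb R^n$,
\item $S^k(\sqrt k)\times\mathbb R^{n-k}$, $1\leq k\leq n-1$.
\end{enumerate}
The map $X$ is a Riemannian covering of its image, and so an isometry unless the
spherical factor is a circle.
\end{theorem}

\noindent
The difficulty is to exclude $1<S\leq\frac75$, where the hypothesis on $R$ holds
automatically. Let $\lambda_i$ be the principal curvatures, $f_k=\sum_i\lambda_i^k$ and
$\mathcal L=\Delta-\langle X,\nabla\,\cdot\,\rangle$. We exclude this range by one
local inequality.

\begin{theorem}\label{local}
On a self-shrinker in $\mathbb R^{n+1}$, not necessarily complete, with constant
$S\in(1,\frac75]$, we have at every point
$$
\mathcal L\,(Sf_4-f_3^2)\geq\frac{S^3(S-1)}{280}.
$$
\end{theorem}

\begin{remark}
The proof in \cite{clw1} passes to limits along maximizing sequences of
$\frac14Sf_4-\frac c6f_3^2$. For $S\leq\frac65$ it takes $c=2$ and refers to a part of the
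proof in \cite{cw}. For $S>\frac65$ it takes $c$ to be an algebraic function of $S$ and
ends with a numerical analysis of several cases. The same authors \cite{clw2} have since
replaced $\frac75$ by $\frac85$, by a longer argument which adds a term in $f_3^4$, uses
the vanishing of the gradient at the maximum, and again has cases. We do not recover
that constant.

Our function is, up to a factor, the member $c=\frac32$ of the above family.
The elementary estimates which we need occur in some form in \cite{cw,clw1,clw2};
they are credited and proved in section 3. What is new here is that, for this one
function, completing a single square makes these estimates sufficient at every point
and on the whole range. No preliminary gap, passage to a limit or division into cases
is needed for theorem \ref{local}.
\end{remark}

\section{Preliminaries}

\noindent
This section contains only standard facts. Let $e_1,\dots,e_n$ be a local orthonormal
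frame on a self-shrinker $X:M\to\mathbb R^{n+1}$. Let $h_{ij}$, $h_{ijk}$ and $h_{ijkl}$
be the components of the second fundamental form $h$, of $\nabla h$ and of $\nabla^2h$.
By the Codazzi equations, $h_{ijk}$ and $h_{ijkl}$ are symmetric in $i,j,k$.
At the point under consideration we always arrange that $h_{ij}=\lambda_i\delta_{ij}$.
The Gauss equations and the Ricci identities read
\begin{gather}
R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk},\quad
R_{ij}=(H\lambda_i-\lambda_i^2)\delta_{ij},\quad R=H^2-S,\label{gauss}\\
h_{ijkl}-h_{ijlk}=\lambda_i\lambda_j(\lambda_i-\lambda_j)
(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).\label{ricci}
\end{gather}
With $x_i=\langle X,e_i\rangle$, the self-shrinker equation gives
\begin{equation}\label{position}
\nabla_jx_i=\delta_{ij}-Hh_{ij},\qquad \nabla_iH=\sum_jh_{ij}x_j.
\end{equation}
Hence Simons' identity $\Delta h=\nabla^2H+Hh^2-Sh$ and its trace become
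(see \cite{h,cm})
\begin{equation}\label{simons}
\mathcal Lh_{ij}=(1-S)h_{ij},\qquad \mathcal LH=(1-S)H.
\end{equation}
We put
\begin{gather*}
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\\
C=\sum_{i,j,k}\lambda_ih_{ijk}^2,\qquad D_k=\sum_i\lambda_i^2h_{iik}=\frac13\nabla_kf_3.
\end{gather*}
The next identities are well known (see \cite{cw,dx}). We recall their derivation.

\begin{lemma}
On a self-shrinker with constant $S$,
\begin{gather}
\sum_i\lambda_ih_{iik}=0,\qquad |\nabla h|^2=S(S-1),\qquad
\sum_{i,j,k}h_{ijk}h_{ijkl}=0,\label{first}\\
\mathcal Lf_3=3(1-S)f_3+6C,\qquad \mathcal Lf_4=4(1-S)f_4+4(2A+B),\label{traces}\\
|\nabla^2h|^2=S(S-1)(S-2)+3(A-2B).\label{second}
\end{gather}
\end{lemma}

\begin{proof}
In view of \eqref{simons}, the three equations in \eqref{first} say that $\nabla S=0$,
$\mathcal LS=0$ and $\nabla|\nabla h|^2=0$, and \eqref{traces} is the product rule for
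$\operatorname{tr}h^3$ and $\operatorname{tr}h^4$. Commuting derivatives, we find
\begin{align*}
\mathcal Lh_{ijk}-\nabla_k\mathcal Lh_{ij}
={}&\sum_m(R_{km}+\nabla_kx_m)h_{ijm}
+2\sum_{l,m}(R_{mikl}h_{mjl}+R_{mjkl}h_{iml})\\
&+\sum_m(h_{mj}Q_{mik}+h_{im}Q_{mjk}),
\end{align*}
where $Q_{mik}=\sum_l(\nabla_lR_{mikl}-x_lR_{mikl})$. By \eqref{gauss}, \eqref{position}
and \eqref{first}, we have $Q_{mik}=(\lambda_i-\lambda_m)h_{mik}$, and the three terms on
the right equal $h_{ijk}$ times $1-\lambda_k^2$, $2\lambda_k(\lambda_i+\lambda_j)$ and
$-(\lambda_i-\lambda_j)^2$, respectively. Therefore
$$
0=\tfrac12\mathcal L|\nabla h|^2=|\nabla^2h|^2+(2-S)|\nabla h|^2-3(A-2B),
$$
which is \eqref{second}.
\end{proof}

\noindent
Our global tool is the following theorem of Cheng and Peng \cite[Theorem 3.1]{cp}.

\vskip2mm
\noindent
{\bf Generalized maximum principle}. Suppose that the Ricci curvature of a complete
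self-shrinker has a lower bound. If $v\in C^2(M)$ and $\sup v<\infty$, then there are
points $p_m\in M$ with $v(p_m)\to\sup v$, $|\nabla v|(p_m)\to0$ and
$\limsup\mathcal Lv(p_m)\leq0$.

\section{Proofs of theorems 1.1 and 1.2}

\noindent
Until the proof of theorem \ref{main}, we assume that $S$ is a constant greater than $1$,
and we work at one point. Define
\begin{gather*}
F=Sf_4-f_3^2=\sum_{i<j}\lambda_i^2\lambda_j^2(\lambda_i-\lambda_j)^2\geq0,\qquad
z_k=1+\frac{2\lambda_k^2}S\geq1,\\
G=\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k-s)^2h_{ijk}^2,\quad
\text{where } s=\frac{6f_3}{5S}.
\end{gather*}
The proof rests on the following identity.

\begin{proposition}
We have
\begin{equation}\label{identity}
\mathcal LF=S|\nabla^2h|^2+\frac53SG-18\sum_kD_k^2
+(S-1)\Bigl(S^2(2-S)-\frac25f_3^2-4F\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $\mathcal LF=S\mathcal Lf_4-2f_3\mathcal Lf_3-2|\nabla f_3|^2$, \eqref{traces} gives
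$$
\mathcal LF=4S(2A+B)-12f_3C-18\sum_kD_k^2+(S-1)(2f_3^2-4F).
$$
Write $4(2A+B)=3(A-2B)+5(A+2B)$. By \eqref{second},
$$
3S(A-2B)=S|\nabla^2h|^2+(S-1)S^2(2-S).
$$
Expanding the square, we have $G=3(A+2B)-6sC+s^2S(S-1)$, that is,
$$
5S(A+2B)-12f_3C=\frac53SG-\frac{12}5(S-1)f_3^2.
$$
Substitution yields \eqref{identity}.
\end{proof}

\noindent
The main task is to absorb the term $-18\sum_kD_k^2$, and the Cauchy--Schwarz inequality
will be enough. In the next lemma, \eqref{est1} is a form of \cite[Lemma 3.5]{cw}.
Refinements of \eqref{est2} and \eqref{est3} are in \cite[Lemmas 3.1 and 3.2]{clw2},
and our proof of \eqref{est2} follows the one given there.

\begin{lemma}
The following inequalities hold:
\begin{align}
SG&\geq12\sum_k\frac{D_k^2}{z_k},\label{est1}\\
(S-1)F&\geq\sum_kz_kD_k^2,\label{est2}\\
S^3-f_3^2&\geq2F.\label{est3}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu_{ik}=3-2\delta_{ik}$ be the number of distinct orderings of $(i,i,k)$.
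Discarding the terms with three different indices, we get
\begin{equation}\label{discard}
G\geq\sum_{i,k}\nu_{ik}(2\lambda_i+\lambda_k-s)^2h_{iik}^2,\qquad
S(S-1)\geq\sum_{i,k}\nu_{ik}h_{iik}^2.
\end{equation}
Fix $k$. Because $\sum_i\lambda_ih_{iik}=0$, we may write
\begin{gather*}
2D_k=\sum_i\lambda_i(2\lambda_i+\lambda_k-s)h_{iik},\\
D_k=\sum_i\Bigl(\lambda_i^2-\frac{f_3}S\lambda_i\Bigr)h_{iik},\qquad
h_{kkk}=\sum_i\Bigl(\delta_{ik}-\frac{\lambda_k}S\lambda_i\Bigr)h_{iik}.
\end{gather*}
Apply the Cauchy--Schwarz inequality to these three sums. As
$\sum_i\lambda_i^2/\nu_{ik}=Sz_k/3$, the first gives
$$
4D_k^2\leq\frac{Sz_k}3\sum_i\nu_{ik}(2\lambda_i+\lambda_k-s)^2h_{iik}^2.
$$
The other two give $D_k^2\leq\frac FS\sum_ih_{iik}^2$ and
$h_{kkk}^2\leq\bigl(1-\frac{\lambda_k^2}S\bigr)\sum_ih_{iik}^2$, whence
$$
z_kD_k^2\leq\frac FS\,z_k\sum_ih_{iik}^2
\leq\frac FS\Bigl(3\sum_ih_{iik}^2-2h_{kkk}^2\Bigr)=\frac FS\sum_i\nu_{ik}h_{iik}^2.
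$$
Now \eqref{est1} and \eqref{est2} follow from \eqref{discard} by summation over $k$.
Finally, \eqref{est3} follows from the expansion
\[
S^3-f_3^2-2F=\sum_{i<j}\lambda_i^2\lambda_j^2(\lambda_i+\lambda_j)^2
+6\sum_{i<j<k}\lambda_i^2\lambda_j^2\lambda_k^2.\qedhere
\]
\end{proof}

\noindent
The idea of bounding $|\nabla^2h|^2$ from below by the Ricci identities goes back to
Peng and Terng \cite{pt}. We use the symmetrization of $\nabla^2h$ as in \cite{cw,clw1},
but need only one of the contractions computed in \cite{clw1}.

\begin{lemma}
We have
\begin{equation}\label{est4}
|\nabla^2h|^2\geq\frac32F+\frac9{8(S-1)}\sum_k(z_k-1)D_k^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_{ijkl}$ be the mean of $h_{ijkl}$, $h_{jkli}$, $h_{klij}$ and $h_{lijk}$.
The mean of the squares of four numbers exceeds the square of their mean by $\frac1{16}$
of the sum of the squares of their six differences. Summing over all indices and using
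\eqref{ricci}, we obtain
$$
|\nabla^2h|^2=\sum_{i,j,k,l}u_{ijkl}^2+\frac6{16}\sum_{i,j,k,l}(h_{ijkl}-h_{ijlk})^2
=\sum_{i,j,k,l}u_{ijkl}^2+\frac32F.
$$
For each $l$, \eqref{first} and \eqref{ricci} give
\begin{align*}
\sum_{i,j,k}u_{ijkl}h_{ijk}&=\frac34\sum_{i,j,k}(h_{ijlk}-h_{ijkl})h_{ijk}\\
&=-\frac32\lambda_l\sum_i\lambda_i(\lambda_i-\lambda_l)h_{iil}=-\frac32\lambda_lD_l.
\end{align*}
By the Cauchy--Schwarz inequality,
$$
S(S-1)\sum_{i,j,k}u_{ijkl}^2\geq\frac94\lambda_l^2D_l^2=\frac{9S}8(z_l-1)D_l^2.
$$
Summation over $l$ proves \eqref{est4}.
\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
The hypothesis $S\leq\frac75$ can be written as $S\geq\frac72(S-1)$, and also as
$2-S\geq\frac37S$. The first form, \eqref{est4} and $\frac{63}{16}>\frac{39}{10}$ give
$$
S|\nabla^2h|^2\geq\frac{21}4(S-1)F+\frac{39}{10}\sum_k(z_k-1)D_k^2.
$$
The second form, \eqref{est3} and $\frac37=\frac1{280}+\frac{17}{40}$ give
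$$
S^2(2-S)-\frac25f_3^2\geq\frac{S^3}{280}+\frac{17}{40}(S^3-f_3^2)
\geq\frac{S^3}{280}+\frac{17}{20}F.
$$
We insert these two bounds and \eqref{est1} into \eqref{identity}. The coefficient of
$(S-1)F$ becomes $\frac{21}4+\frac{17}{20}-4=\frac{21}{10}$. Then \eqref{est2} yields
\begin{align*}
\mathcal LF-\frac{S^3(S-1)}{280}
&\geq\frac{21}{10}(S-1)F+\sum_k\Bigl(\frac{20}{z_k}+\frac{39}{10}(z_k-1)-18\Bigr)D_k^2\\
&\geq\sum_k\Bigl(\frac{20}{z_k}+6z_k-\frac{219}{10}\Bigr)D_k^2.
\end{align*}
The last sum is non-negative, since $\frac{20}{z_k}+6z_k\geq\sqrt{480}$ and
$219^2=47961<48000$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The principal curvatures are bounded by $\sqrt S$, so the Ricci curvature is bounded by
\eqref{gauss}. The generalized maximum principle therefore shows that
\begin{equation}\label{weak}
\inf_M\mathcal Lv\leq0\quad\text{for every bounded } v\in C^2(M).
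\end{equation}
The function $F=Sf_4-f_3^2$ is smooth, bounded and independent of the sign of $N$.
Hence theorem \ref{local} and \eqref{weak} exclude $1<S\leq\frac75$.

If $S>\frac75$, then $H^2=S+R\geq S-\frac75>0$, and we can choose $N$ so that
$H\geq\sqrt{S-\frac75}$ on $M$. By \eqref{simons}, the bounded function $-H$ satisfies
$$
\mathcal L(-H)=(S-1)H\geq(S-1)\sqrt{S-\tfrac75}>0,
$$
which again contradicts \eqref{weak}.

Thus $S\leq1$, and \eqref{first} forces $\nabla h=0$. By a theorem of Lawson
\cite[Theorem 4]{l}, a connected hypersurface in $\mathbb R^{n+1}$ with $\nabla h=0$ is
immersed onto an open part of a hyperplane or of a round $S^k(r)\times\mathbb R^{n-k}$,
$1\leq k\leq n$. As $M$ is complete, $X$ is a Riemannian covering of this model.
The equation $H+\langle X,N\rangle=0$ shows that the hyperplane contains the origin,
and in the other cases that the axis contains the origin and $r=\sqrt k$.
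\end{proof}

\end{document}
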